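\documentclass[10pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}

\title{\textbf{PT-Symmetry and Minimal Exotic Matter\\ in Rotating One-Way Wormholes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koiran et al.\ showed that a modified Einstein-Rosen bridge, made of two Schwarzschild exteriors and a lightlike membrane, is \textit{PT-symmetric}. We study all one-way bridges between two copies of a subextremal Kerr-Newman exterior, with no symmetry imposed on the gluing. For positive pressure, a Legendre transform makes the junction conditions linear. We find the sharp lower bound on the violation of the null energy condition, and we show that the optimal bridge is unique, stationary and \textit{PT-symmetric}. The total amount of exotic matter, by contrast, can be arbitrarily small: at peak density $H$ its infimum is asymptotic to $1/(\kappa\ln H)$, where $\kappa$ is the surface gravity. The bridges which achieve this rate are again \textit{PT-symmetric}, and they yield bimetric models.
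\end{abstract}

\section{Solutions of Einstein's equation glued along a horizon}\label{sec:review}

We first recall the work on which this paper builds. We use $G=c=1$ and the signature $(-+++)$.

In 1935, Einstein and Rosen joined two copies of the Schwarzschild exterior at the horizon $r=\alpha$ \cite{ER}. In 1985, Dray and 't~Hooft produced a shock wave by shifting the generators of that horizon. The shift solves a linear elliptic equation on the sphere \cite{DtH}. In 1991, Barrab\`es and Israel gave the junction conditions for a general lightlike membrane \cite{BI}, later reformulated by Poisson \cite{Poisson}.

In 2009, Guendelman, Kaganovich, Nissimov and Pacheva showed that the Einstein-Rosen bridge needs such a membrane at its throat \cite{GKNP}. They also built charged spherical and rotating cylindrical versions \cite{GKNP2}. With $r=\alpha+|\eta|$, their spherical metric can be written
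\begin{equation}\label{eq:old}
\dd s^2=-\frac{|\eta|}{r}\,\dd t^2+\frac{2\alpha}{r}\,\dd t\,\dd\eta+\Big(1+\frac{\alpha}{r}\Big)\dd\eta^2+r^2(\dd\theta^2+\sin^2\theta\,\dd\varphi^2).
\end{equation}

In 2021, Koiran showed that this ``modified bridge'' is crossed in finite time $t$, in one direction only \cite{Koi}. In 2024, Koiran, Zejli, Levy, Margnat, Duval and Zejli studied its \textit{PT-symmetry} $(t,\eta)\mapsto(-t,-\eta)$ and obtained a bimetric model by identifying the sheets \cite{PT}. In 2025, Zejli coupled two such bridges \cite{Z1}. He also computed the density $-1/(2\pi\alpha)$ and the pressure $1/(8\pi\alpha)$ of the membrane \cite{Z2}.

The papers \cite{Koi,PT,Z1,Z2} concern one gluing of one spherical solution. We allow rotation, charge and an arbitrary smooth gluing, which may depend on time and on the angles. Our results are as follows.
\begin{itemize}
\item The bridges with positive pressure are described by one potential, on which the junction conditions are linear (Theorem~\ref{th:linear}). The \textit{PT-symmetry} is a parity property of this potential.
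\item Every bridge violates the null energy condition by at least an explicit spectral constant, per unit energy of the crossing light ray. Only one bridge attains this constant for the energies measured on both sheets, and it is \textit{PT-symmetric} (Theorem~\ref{th:optimal}). In the Schwarzschild case it is~\eqref{eq:old}. The symmetry found in \cite{PT} thus follows from a minimum principle, which also holds with rotation and charge.
\item With the exteriors and the pressure unchanged, the exotic matter can be confined to an arbitrarily small disc and its total amount made arbitrarily small. We find the sharp asymptotic cost of doing so (Theorem~\ref{th:small}).
\end{itemize}

\section{Distinction between horizon shells and one-way bridges}\label{sec:setting}

A horizon can be reglued after an arbitrary reparametrization of each generator. Blau and O'Loughlin computed the resulting ``horizon shells'' for the Schwarzschild metric \cite{BO}, and Manzano and Mars gave the general matching formulas \cite{MM1,MM2}. The formula \eqref{eq:Snn} below is an instance of these. In the examples of \cite{DtH,BO}, the far side of the shell is the interior of the black hole. In a one-way bridge it is a second exterior: an entire future horizon is glued to an entire past horizon. Our results come from this global condition.

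\subsection{The two sheets}

Fix $M>0$, $a$ and $Q$ with $M^2>a^2+Q^2$. Let $X$ be the region $r\geq\alpha$ of the ingoing Kerr-Newman metric
\begin{equation}\label{eq:KN}
\begin{split}
g={}&-\frac{D}{\rho^2}(\dd v-a\sin^2\theta\,\dd\varphi)^2+2\,\dd r\,(\dd v-a\sin^2\theta\,\dd\varphi)\\
&+\rho^2\dd\theta^2+\frac{\sin^2\theta}{\rho^2}\big(a\,\dd v-(r^2+a^2)\dd\varphi\big)^2 .
\end{split}
\end{equation}
Here $\rho^2=r^2+a^2\cos^2\theta$, $D=r^2-2Mr+a^2+Q^2$, and $\alpha$ is the larger root of $D$. Put
\[
R^2=\alpha^2+a^2,\qquad \kappa=\frac{\alpha-M}{R^2}>0,\qquad \Omega=\frac{a}{R^2},\qquad \psi=\varphi-\Omega v .
\]
The horizon is generated by the Killing field $\xi=\partial_v+\Omega\partial_\varphi$. Its generators are labelled by the points $x=(\theta,\psi)$ of a sphere $\Sigma$ with metric
\[
\gamma=\rho^2\dd\theta^2+R^4\rho^{-2}\sin^2\theta\,\dd\psi^2 .
\]
From now on $\rho$ is evaluated at $r=\alpha$, except in Appendix A. The Laplacian $\Delta$ and all integrals refer to $\gamma$. We use the affine parameter $V=\rho e^{\kappa v}\in(0,\infty)$, so that $\xi=\kappa V\partial_V$. A \emph{cut} is a surface $V=f(x)$ with $f$ smooth and positive.

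A Killing horizon is totally geodesic. A field $k$ tangent to its generators therefore defines a one-form $\omega$ by $\nabla_uk=\omega(u)k$, for $u$ tangent to the horizon. Replacing $k$ by $hk$ adds $\dd\ln|h|$ to $\omega$. Define
\begin{equation}\label{eq:L}
\begin{gathered}
Y=-\frac{a(\alpha+\kappa\rho^2)}{R^2\rho^2}\,\partial_\psi,\qquad
\vartheta=\frac{2\alpha-\kappa a^2\sin^2\theta}{\rho^2},\qquad
q=\frac{\Delta\rho}{\rho}+\kappa\vartheta,\\
L_\epsilon=-\Delta-2\epsilon Y+q\quad(\epsilon=\pm1),\qquad L=L_1 .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:horizon}
For $k=\partial_V$ we have $\omega=Y^\flat:=\gamma(Y,\cdot)$. The null normal $N$ of the cut $V=f(x)$, normalized by $g(N,\partial_V)=-1$, has expansion $-Lf$.
\end{lemma}

The computation is given in Appendix A. The operator $L$ is the stability operator of marginally trapped surfaces \cite{AMS,Mars}, studied for the Kerr horizon in \cite{BCK}.

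Let $\lambda$ be the lowest eigenvalue of $-\Delta+q$, and $\chi>0$ its eigenfunction. The eigenvalue is simple, so $\chi$ is axisymmetric and $Y\chi=0$. Since $Y$ is divergence-free,
\begin{equation}\label{eq:chi}
L_\epsilon\chi=\lambda\chi,\qquad \int\chi\,(L_\epsilon-\lambda)f=0\quad\text{for every smooth }f .
\end{equation}
Now $L\rho=\kappa\vartheta\rho$, so $\lambda/\kappa$ is an average of $\vartheta$ with weight $\chi\rho$. We have $2\alpha/R^2\le\vartheta\le2/\alpha$, where the first inequality follows from $\kappa R^2<2\alpha$. Hence
\begin{equation}\label{eq:nu0}
\nu_0:=\frac{\lambda}{4\pi\kappa}\qquad\text{satisfies}\qquad \frac{\alpha}{2\pi R^2}\le\nu_0\le\frac1{2\pi\alpha}.
\end{equation}
In particular $\lambda>0$. By the maximum principle applied to $f/\chi$ and the Fredholm alternative, $L$ is invertible, and $L^{-1}$ maps nonzero nonnegative functions to positive functions.

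Let $X_+$ and $X_-$ be two copies of $X$, with the time orientation of $X_-$ reversed. The boundary of $X_-$ is then a past horizon. We write $U$ for the copy of $V$ on it, so $U$ decreases toward the future. A \emph{one-way bridge} is obtained by gluing the two boundaries with a smooth diffeomorphism which preserves the induced metric and the time orientation. The result has a continuous nondegenerate metric \cite{BI,MM1}. Causal curves cross its throat only from $X_+$ to $X_-$.

Such a gluing maps generators to generators and induces an isometry of $\Sigma$. If $a=0$, this isometry extends to the sheet and can be taken to be the identity. If $a\neq0$, the curvature $R^2(\alpha^2-3a^2\cos^2\theta)/\rho^6$ of $\Sigma$ \cite{Smarr} is minimal exactly at the poles. The isometries are then generated by the rotations and the equatorial reflection, which extend to the sheet, and by $\psi\mapsto-\psi$. Up to symmetries of the sheets, every bridge is therefore given by
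\begin{equation}\label{eq:glue}
(V,\theta,\psi)\longmapsto\big(U=F(V,x),\ \theta,\ \epsilon\psi\big),\qquad P:=-\partial_VF>0,
\end{equation}
where each $F(\cdot,x)$ maps $(0,\infty)$ onto itself. We take $\epsilon=1$ when $a=0$.

\subsection{The membrane at the throat}

We recall the junction conditions \cite{BI,Poisson}, for a totally geodesic throat. Choose a future generator $k$ and a cut with null normal $N$, $g(N,k)=-1$. Let $\Theta_\pm$ be the expansions of $N$ and $\omega_\pm$ the one-forms of $k$, computed in $X_\pm$. Put $Z=\omega_+-\omega_-$, and let $Z_\parallel$ be its restriction to the cut. The membrane has stress tensor $S\,\delta(\Phi)$, where $\Phi=0$ is the throat, $k=-\nabla\Phi$ there, and
\begin{equation}\label{eq:BI}
\begin{gathered}
S=\mu\,k\otimes k+j\otimes k+k\otimes j+p\,\gamma^{-1},\\
8\pi\mu=\Theta_+-\Theta_-,\qquad 8\pi j^\flat=-Z_\parallel,\qquad 8\pi p=Z(k).
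\end{gathered}
\end{equation}
Here $j$ and $\gamma^{-1}$ are tangent to the cut.\footnote{If $Q\ne0$, the sheets also carry a Maxwell field, and the membrane may carry an electric current. The Maxwell stress tensor is bounded, obeys the standard energy conditions and does not contribute to $S$.}

Take $k=\partial_V=-P\partial_U$ and the cut $V=f(x)$. In $X_-$ this cut is $U=\tilde f(x):=F(f(x),x)$. Lemma~\ref{lem:horizon} applies on both sheets, and the map $\psi\mapsto\epsilon\psi$ turns $Y$ into $\epsilon Y$. On $X_-$ we have $g(-PN,\partial_U)=-1$. Therefore
\[
\Theta_+=-Lf,\qquad\Theta_-=P^{-1}L_\epsilon\tilde f,\qquad Z=(1-\epsilon)Y^\flat-\dd\ln P .
\]
The future null vectors with $g(n,k)=-1$ are $n=N+b+\frac12|b|^2k$, with $b$ tangent to the cut. For these,
\begin{equation}\label{eq:Snn}
8\pi S(n,n)=-Lf-P^{-1}L_\epsilon\tilde f+2Z(b)+Z(k)|b|^2 .
\end{equation}

The density $\mu$ depends on the cut and on the scale of $k$, so we need an invariant measure of exotic matter. Consider a light ray which crosses the throat with tangent $n$. The integral of $T(n,n)$ across the membrane, with respect to the affine parameter, is
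\[
I(n)=S(n,n)/(-g(n,k)).
\]
The ray has a conserved co-rotating energy $E_\pm=-g(n,\xi_\pm)$ on each sheet, where $\xi_+=\kappa V\partial_V$ and $\xi_-=-\kappa U\partial_U$ on the throat. For $a=0$ these are the energies at infinity. At each point of the throat we define the \emph{exotic density}
\begin{equation}\label{eq:nudef}
\nu=\sup_n\ \frac{-I(n)}{\frac12(E_++E_-)}\ \in(-\infty,+\infty].
\end{equation}
The membrane obeys the null energy condition at a point if and only if $\nu\le0$ there. For $g(n,k)=-1$ we have $E_+=\kappa V$ and $E_-=\kappa U/P$. By \eqref{eq:Snn}, on any cut,
\begin{equation}\label{eq:nu}
4\pi\kappa\,\nu\,(Pf+\tilde f)=PLf+L_\epsilon\tilde f+P\sup_b\big(-2Z(b)-Z(k)|b|^2\big).
\end{equation}

\section{The general bridge and its symmetries}\label{sec:main}

\subsection{Linear form of the junction conditions}

Equation \eqref{eq:nu} is nonlinear in $F$. The pressure is positive exactly when $\partial_V^2F>0$, and this suggests a Legendre transform. Suppose that $F$ is convex in $V$. As it maps $(0,\infty)$ onto itself, $P$ decreases from $\infty$ to $0$ along each generator. For positive pressure we can thus use $s$ as a coordinate on the throat, where
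\begin{equation}\label{eq:sw}
s=-\tfrac12\ln P\in\mathbb R,\qquad w(s,x)=e^{-s}V+e^{s}U .
\end{equation}
Call a smooth function $w$ on $\mathbb R\times\Sigma$ \emph{admissible} if $w_{ss}<w$ and if, for each $x$, both functions
\begin{equation}\label{eq:inverse}
V=\tfrac12e^{s}(w-w_s),\qquad U=\tfrac12e^{-s}(w+w_s)
\end{equation}
map $\mathbb R$ onto $(0,\infty)$. Every positive function of $x$ alone is admissible.

\begin{theorem}\label{th:linear}
For each $\epsilon$, equations \eqref{eq:sw} and \eqref{eq:inverse} give a bijection between the gluings \eqref{eq:glue} with positive pressure and the admissible functions. The exotic density is determined by
\begin{equation}\label{eq:linear}
4\pi\kappa\,\nu\,w=
\begin{cases}
Lw,&\epsilon=1,\\
-\Delta w+qw+2Yw_s+|Y|^2(w-w_{ss}),&\epsilon=-1,
\end{cases}
\end{equation}
where $\Delta$ and $Y$ act at fixed $s$. In the normalization $\bar k=\frac12(\xi_++\xi_-)$, the pressure is
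\begin{equation}\label{eq:p}
p=\frac{\kappa}{4\pi}\,\frac{w}{w-w_{ss}} .
\end{equation}
If $\epsilon=1$, then $S=-\nu\,\bar k\otimes\bar k+p\,\gamma^{-1}$ relative to the cuts $s=\mathrm{const}$.
\end{theorem}

\begin{proof}
Along a generator, $\dd U=-e^{-2s}\dd V$. Hence $w_s=-e^{-s}V+e^sU$, which gives \eqref{eq:inverse}. Differentiating \eqref{eq:inverse} yields
\[
V_s=\tfrac12e^s(w-w_{ss}),\qquad U_s=-\tfrac12e^{-s}(w-w_{ss}).
\]
So $w$ is admissible. Conversely, for an admissible $w$ these formulas show that \eqref{eq:inverse} defines a smooth gluing with $P=e^{-2s}$.

On a cut $s=\mathrm{const}$, the function $P$ is constant. Thus $Z_\parallel=(1-\epsilon)Y^\flat$, and
\[
Z(\partial_V)=\frac{2}{V_s}=\frac{4e^{-s}}{w-w_{ss}}>0 .
\]
The supremum in \eqref{eq:nu} equals $|Z_\parallel|^2/Z(\partial_V)$. Multiplying \eqref{eq:nu} by $e^s$ gives
\begin{equation}\label{eq:split}
4\pi\kappa\,\nu\,w=L\Big(\frac{w-w_s}2\Big)+L_\epsilon\Big(\frac{w+w_s}2\Big)+\frac{(1-\epsilon)^2}{4}|Y|^2(w-w_{ss}),
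\end{equation}
which is \eqref{eq:linear}. Next, $\bar k=\frac12\kappa e^sw\,\partial_V$, and $8\pi p=Z(\bar k)$ gives \eqref{eq:p}. If $\epsilon=1$ then $j=0$. The supremum in \eqref{eq:nudef} is attained at $n=N$, and so $\mu=-\nu$ in the normalization $\bar k$.
\end{proof}

For $\epsilon=1$, each cut $s=\mathrm{const}$ thus obeys an equation of the Dray-'t~Hooft type, although the membrane has pressure and depends on time. Wherever $\nu\le0$, the tensor $S$ is then positive semidefinite with positive trace. The weak and strong energy conditions hold at such points as well.

\subsection{\textit{PT-symmetry}}\label{sec:PT}

Let $\Pi$ exchange the corresponding points of the two copies $X_+$ and $X_-$. It is an isometry which reverses the time orientation. It is well defined on the bridge if and only if the gluing map is an involution, and we then call it the \textit{PT-symmetry}. Exchanging $U$ and $V$ replaces $P$ by $1/P$, hence $s$ by $-s$, and leaves the value of $w$ unchanged. For positive pressure, $\Pi$ is therefore well defined if and only if
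\begin{equation}\label{eq:even}
w(-s,\theta,\epsilon\psi)=w(s,\theta,\psi).
\end{equation}

In particular, take $\epsilon=1$ and any smooth positive function $w(x)$. We denote the corresponding bridge by $\B_w$. It is given by
\begin{equation}\label{eq:Bw}
UV=\frac{w^2}{4},\qquad p=\frac{\kappa}{4\pi},\qquad \nu=\frac{Lw}{4\pi\kappa w}.
\end{equation}
It is \textit{PT-symmetric}. It is also stationary, since $\xi_+=\xi_-$ on the throat. Multiplying $w$ by a constant amounts to a time translation of one sheet.

To write the metric of $\B_w$, define $t$ on the horizon of $X$ by $V=\frac12we^{\kappa t}$. Follow the null normals of the cuts $t=\mathrm{const}$ into $X$, with affine parameter $y\geq0$. In these Gaussian null coordinates,
\[
g=-yA\,\dd t^2+2\,\dd t\,\dd y+2yB_i\,\dd t\,\dd x^i+\gamma_{ij}\dd x^i\dd x^j ,
\]
where $A$, $B_i$ and $\gamma_{ij}$ are smooth functions of $(y,x)$. Keep these coordinates on $X_+$, with $\eta=y$. On $X_-$ reverse the sign of $t$ and put $\eta=-y$. Near the throat, the metric of $\B_w$ becomes
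\begin{equation}\label{eq:metric}
\begin{split}
\dd s^2={}&-|\eta|A(|\eta|,x)\,\dd t^2+2\,\dd t\,\dd\eta\\
&+2\eta B_i(|\eta|,x)\,\dd t\,\dd x^i+\gamma_{ij}(|\eta|,x)\,\dd x^i\dd x^j .
\end{split}
\end{equation}
It is Lipschitz and nondegenerate, and $\Pi$ is the map $(t,\eta)\mapsto(-t,-\eta)$, as in \cite{PT}.

The metric \eqref{eq:old} is the case $a=Q=0$ with $w$ constant. Indeed, the advanced times of its two sheets are $r+t$ and $r-t$, so $UV$ is constant on the throat. Equation \eqref{eq:Bw} then gives $p=1/(8\pi\alpha)$ and $\mu=-1/(2\pi\alpha)$, in agreement with \cite{Z2}.

\subsection{\textit{PT-symmetry} from a minimum principle}

In this section we assume nothing about the symmetries of the gluing or the sign of the pressure.

\begin{theorem}\label{th:optimal}
Let $\nu_0$ be given by \eqref{eq:nu0}.
\begin{enumerate}
\item[(a)] Every one-way bridge satisfies $\sup\nu\ge\nu_0$. Equality holds if and only if $\epsilon=1$ and
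\begin{equation}\label{eq:F0}
F(V,x)=\chi(x)\,F_0\big(V/\chi(x)\big)
\end{equation}
with $F_0$ convex. In that case $\nu=\nu_0$ everywhere.
\item[(b)] Up to a time translation of one sheet, $\B_\chi$ is the only one-way bridge in which every crossing light ray satisfies
\begin{equation}\label{eq:bound}
I(n)\ge-\nu_0\sqrt{E_+E_-}.
\end{equation}
A bridge satisfying \eqref{eq:bound} is thus stationary, axisymmetric and PT-symmetric.
\end{enumerate}
\end{theorem}

Condition \eqref{eq:bound} holds, in particular, if the violation per unit energy is at most $\nu_0$ for the observers of each sheet.

\begin{proof}
Suppose that $\nu\le\nu_0$ everywhere. We show that $\epsilon=1$, that \eqref{eq:F0} holds, and that $\nu=\nu_0$. Take $k=\partial_V$. The supremum in \eqref{eq:nu} is finite, so $Z(k)\ge0$, and $Z=0$ at every point where $Z(k)=0$. As $Z(k)=-\partial_V\ln P$, the function $F$ is convex in $V$. Hence $P$ is nonincreasing from $\infty$ to $0$ along each generator. On any cut, and for any $b$, equation \eqref{eq:nu} gives
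\begin{equation}\label{eq:ineq}
P(L-\lambda)f+(L_\epsilon-\lambda)\tilde f-P\big(2Z(b)+Z(k)|b|^2\big)\le0 .
\end{equation}

\emph{Step 1: $\epsilon=1$.} We may assume $a\ne0$. By monotonicity of $P$ and compactness of $\Sigma$, there are $V_1<V_2$ such that $P(V_1,x)>1+V_1$ and $P(V_2,x)<1$ for all $x$. Let $0<\delta\le1$. Since $\partial_V(P-\delta V)\le-\delta$, the equation $P=1+\delta V$ defines a smooth cut $V=f(x)$, with $V_1<f<V_2$.

Choose $K>0$ with $Z(k)\le K$ on $[V_1,V_2]\times\Sigma$, and take $b^\flat=-Z_\parallel/K$ in \eqref{eq:ineq}. Multiply by $\chi$ and integrate. By \eqref{eq:chi}, and because $P=1+\delta f\geq1$ on the cut,
\[
\frac1K\int\chi\,|Z_\parallel|^2\le-\delta\int\chi f(L-\lambda)f .
\]
We have $(L-\lambda)(f^2)=2f(L-\lambda)f-2|\nabla f|^2-(q-\lambda)f^2$. Using \eqref{eq:chi} again,
\[
\int\chi f(L-\lambda)f=\int\chi\Big(|\nabla f|^2+\tfrac12(q-\lambda)f^2\Big)\ge-C,
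\]
with $C$ independent of $\delta$. Hence $\int|Z_\parallel|^2\to0$ as $\delta\to0$. On the other hand, $Z_\parallel=(1-\epsilon)Y^\flat-\dd\ln(1+\delta f)$. These two terms are orthogonal in $L^2$, since $Y$ is divergence-free. So $\int|Z_\parallel|^2\ge(1-\epsilon)^2\int|Y|^2$, and this forces $\epsilon=1$.

\emph{Step 2: the form of $F$.} Now $Z=-\dd\ln P$. Let $c$ be a regular value of $P$; such values are dense by Sard's theorem. On the set $P=c$ we have $Z\ne0$, hence $\partial_VP<0$. This set meets each generator exactly once, and is therefore a smooth cut.

On this cut put $W_c=cf+\tilde f$. With $b=0$, inequality \eqref{eq:ineq} reads $(L-\lambda)W_c\le0$. By \eqref{eq:chi}, $(L-\lambda)W_c=0$. Multiplying by $W_c$ and integrating gives
\[
\int\big(|\nabla W_c|^2+(q-\lambda)W_c^2\big)=0,
\]
so $W_c=m(c)\chi$ for a constant $m(c)$. By convexity, $W_c(x)=\min_V\big(cV+F(V,x)\big)$. This minimum is concave, hence continuous, in $c\in(0,\infty)$. A convex function is the supremum of its tangents, and by continuity a dense set of slopes suffices. Thus
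\[
F(V,x)=\sup_c\big(m(c)\chi(x)-cV\big),
\]
which has the form \eqref{eq:F0} with $F_0$ convex.

\emph{Step 3: the converse.} Assume $\epsilon=1$ and \eqref{eq:F0} with $F_0$ convex. The cuts on which $V/\chi$ is constant cover the throat. On each of them $P$ is constant, $Z_\parallel=0$, $Z(k)\ge0$, and both $f$ and $\tilde f$ are multiples of $\chi$. Equation \eqref{eq:nu} gives $\nu=\nu_0$, with the supremum attained at $b=0$. This proves (a).

\emph{Step 4: uniqueness.} Since $\sqrt{E_+E_-}\le\frac12(E_++E_-)$, condition \eqref{eq:bound} implies $\nu\le\nu_0$. By the steps above, each point of the throat is crossed by a ray with $I=-\frac12\nu_0(E_++E_-)$. For this ray \eqref{eq:bound} forces $E_+=E_-$, that is, $PV=U$. Hence $VF$ is constant along each generator, and \eqref{eq:F0} shows that $UV$ is a constant multiple of $\chi^2$. Conversely, $\B_\chi$ has $E_+=E_-$ and $\nu=\nu_0$, so it satisfies \eqref{eq:bound}.
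\end{proof}

\subsection{Reduction of the exotic matter}

Theorem~\ref{th:optimal} bounds the peak of $\nu$. We now turn to its integral. For a bridge with positive pressure, the \emph{amount of exotic matter} on a cut $s=\mathrm{const}$ is
\[
\M=\int\nu_+,\qquad \nu_+=\max(\nu,0).
\]
The bridge \eqref{eq:old} has $\M=2\alpha=1/\kappa$. Fix $M$, $a$ and $Q$. Let $\M_*(H)$ be the infimum of $\M$ over all bridges with positive pressure, and over all their cuts $s=\mathrm{const}$ on which $\nu\le H$. Time-dependent gluings and both signs of $\epsilon$ are allowed.

\begin{theorem}\label{th:small}
As $H\to\infty$,
\begin{equation}\label{eq:log}
\M_*(H)=\frac{1+o(1)}{\kappa\ln(H/\nu_0)} .
\end{equation}
This rate is achieved by stationary PT-symmetric bridges $\B_w$ with pressure $\kappa/4\pi$, for which $\nu$ vanishes outside a disc of radius $O(H^{-1/2})$. The center of the disc can be any point of $\Sigma$.
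\end{theorem}

The construction is simple. We take $w=L^{-1}J$, where $J\geq0$ is a smooth source of unit integral concentrated in the disc. By \eqref{eq:Bw}, $\nu=J/(4\pi\kappa w)$. As the disc shrinks, $w$ grows logarithmically on it, and $\int\nu$ tends to zero. The estimates and the matching lower bound are proved in Appendix B. A traveller who crosses the throat outside the disc meets only matter that obeys the null, weak and strong energy conditions.

For the Schwarzschild metric one can also write down a gluing with a point source. There $L=\alpha^{-2}(1-\Delta_{S^2})$, and $Lw=0$ is solved for $\theta\ne0$ by the positive function
\[
w=\sum_{n\ge0}c_n\cos^{2n}\frac\theta2,\qquad c_0=1,\qquad (n+1)^2c_{n+1}=(n^2+n+1)\,c_n .
\]
This is the shock profile of \cite{DtH}. Gluing by \eqref{eq:Bw} along all generators except $\theta=0$ gives a traversable \textit{PT-symmetric} spacetime with $\nu=0$. Its membrane is pure pressure, and the null energy condition holds at every point. However, the geodesics aimed at the missing generator end there. This spacetime is singular and lies outside the class covered by Theorem~\ref{th:optimal}.

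The uniform membrane of \eqref{eq:old} is thus optimal for the $L^\infty$ norm of $\nu_+$ and far from optimal for the $L^1$ norm. Without rotation, we can locate the transition. Let $\|\cdot\|_\beta$ be the $L^\beta$ norm for the uniform probability measure on the sphere.

\begin{proposition}\label{prop:Lq}
Let $a=0$ and $1\le\beta<\infty$. The inequality $\|\nu_+\|_\beta\ge\nu_0$ holds on every cut $s=\mathrm{const}$ of every bridge with positive pressure if and only if $\beta\ge1+2\kappa\alpha$. For the Schwarzschild metric the condition is $\beta\ge2$.
\end{proposition}

\begin{proof}
Put $c=2\kappa\alpha$. On the unit sphere, \eqref{eq:linear} reads $(c-\Delta_{S^2})w=c\,(\nu/\nu_0)\,w$. Let $\beta\ge1+c$ and $\ell=2\beta/(\beta-1)$. The sharp Sobolev inequality on $S^2$ \cite{BVV,Beckner} states that
\[
\|w\|_\ell^2\le\|w\|_2^2+\frac{\ell-2}{2}\|\nabla w\|_2^2,\qquad\text{and here}\quad\frac{\ell-2}{2}=\frac1{\beta-1}\le\frac1c .
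\]
Multiplying the equation by $w$ and using H\"older's inequality, as in \cite{DEL}, we obtain
\[
c\|w\|_\ell^2\le c\|w\|_2^2+\|\nabla w\|_2^2\le \frac{c}{\nu_0}\,\|\nu_+\|_\beta\,\|w\|_\ell^2 .
\]
Hence $\|\nu_+\|_\beta\ge\nu_0$. Now let $\beta<1+c$, and take $\B_w$ with $w=1+\delta\cos\theta$. Then $\nu/\nu_0=1+2\delta\cos\theta/(cw)$, and
\[
\|\nu_+/\nu_0\|_\beta^\beta=1+\frac{2\beta(\beta-1-c)}{3c^2}\,\delta^2+O(\delta^3).
\]
This is less than $1$ for small $\delta\ne0$.
\end{proof}

\section{The Bimetric Bridges}\label{sec:bimetric}

The identification of the sheets proposed in \cite{PT} extends to every $\B_w$. Introduce coordinates $(t,r,\theta,\psi)$ on $X_\pm$ by
\[
v=\pm t+r-\alpha+\frac1\kappa\ln\frac{w(\theta,\psi)}{2\rho(\theta)},\qquad\varphi=\psi+\Omega v .
\]
On the throat, $V=\frac12we^{\kappa t}$ and $U=\frac12we^{-\kappa t}$. The gluing \eqref{eq:Bw} therefore matches the points with equal $(t,\theta,\psi)$. If we identify all pairs of points with equal coordinates, we obtain one sheet with two Kerr-Newman metrics, exchanged by $t\mapsto-t$. In the Schwarzschild case they are
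\begin{equation}\label{eq:bimetric}
\begin{gathered}
\dd s_\pm^2=-\Big(1-\frac\alpha r\Big)\dd v_\pm^2+2\,\dd v_\pm\,\dd r+r^2(\dd\theta^2+\sin^2\theta\,\dd\psi^2),\\
\dd v_\pm=\pm\dd t+\dd r+2\alpha\,\dd\ln w .
\end{gathered}
\end{equation}
For constant $w$ this is the bimetric model of \cite{PT}.

The function $w$ can be read from signals. A ray which reaches the generator $x$ at advanced time $v$ leaves it at retarded time
\[
u=v-\frac2\kappa\ln\frac{w(x)}{2\rho(x)},
\]
where $u$ is defined on the boundary of $X_-$ by $U=\rho e^{-\kappa u}$. The differences between these time shifts determine $w$ up to a constant factor. By \eqref{eq:Bw}, they determine the distribution of exotic matter.

\subsubsection*{Comparison with other economical wormholes}

Visser confined the exotic matter of a timelike thin-shell wormhole to the edges of a polyhedron in flat space \cite{Visser}. Visser, Kar and Dadhich made a volume integral of the violation arbitrarily small in static spherical wormholes \cite{VKD}. Zaslavskii showed that this limit produces either a horn or divergent stresses at the throat \cite{Zas}. Theorem~\ref{th:small} is a counterpart of these results for a null throat. The exteriors, the area of the throat and the pressure stay fixed, and \eqref{eq:log} measures how fast the peak density must grow.

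In the perturbative wormholes of \cite{GJW,FGM}, the integrated null energy determines a time advance through a linear equation on the horizon, at first order in the perturbation. Equation \eqref{eq:linear} is exact. Its unknown is the Legendre transform of the gluing map.

\section{Conclusion}

We have extended the \textit{PT-symmetric} bridge of \cite{PT} to all subextremal Kerr-Newman exteriors, and described every one-way bridge with positive pressure by a single potential. The least possible peak violation of the null energy condition is $\lambda/4\pi\kappa$. Requiring this value for the energies of both sheets singles out one bridge, which is stationary and \textit{PT-symmetric}. Other \textit{PT-symmetric} bridges need an arbitrarily small total amount of exotic matter, at the price of a peak density which grows exponentially in the inverse of that amount.

As in \cite{Z2}, the stress tensor of the membrane is the one dictated by Einstein's equation. We have not derived it from a matter Lagrangian, and we have not studied stability or the extremal case.

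\appendix

\section*{Appendix A: Geometry of the Kerr-Newman horizon}

We prove Lemma~\ref{lem:horizon}. In this appendix $\rho$ depends on $r$, and $\rho_h$ is its value at $r=\alpha$. From \eqref{eq:KN},
\[
g(\xi,\cdot)=\frac{\rho_h^2}{R^2}\Big(\dd r-\frac{D}{\rho^2}(\dd v-a\sin^2\theta\,\dd\varphi)\Big)-\frac{a(r^2-\alpha^2)\sin^2\theta}{R^2\rho^2}\big(a\,\dd v-(r^2+a^2)\dd\varphi\big).
\]
At $r=\alpha$ this one-form equals $(\rho_h^2/R^2)\,\dd r$. Since $D'(\alpha)=2\kappa R^2$, its exterior derivative there is $\varpi\wedge\dd r$, with
\[
\varpi=\frac{\dd(\rho_h^2)}{R^2}+\frac{2\kappa\rho_h^2}{R^2}\,\dd v-2a\sin^2\theta\Big(\kappa+\frac{\alpha}{\rho_h^2}\Big)\dd\psi .
\]
Let $u$ be tangent to the horizon and $N$ transverse to it. By Killing's equation, the exterior derivative evaluated on $(u,N)$ is $2g(\nabla_u\xi,N)$. So the one-form of $\xi$ is
\[
\frac{R^2}{2\rho_h^2}\,\varpi=\dd\ln\rho_h+\kappa\,\dd v+Y^\flat=\dd\ln V+Y^\flat .
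\]
Since $\partial_V=\xi/(\kappa V)$, the one-form of $\partial_V$ is $Y^\flat$. In particular, $V$ is an affine parameter.

Next, let $k=\partial_V$, and let $e_i$ be the coordinate vectors tangent to the cuts $V=\mathrm{const}$, with null normal $N_0$. As the horizon is totally geodesic,
\[
\nabla_{e_i}e_j=\Gamma_{ij}^le_l+C_{ij}k,\qquad\nabla_{e_i}k=\nabla_ke_i=Y_ik,\qquad\nabla_kk=0 .
\]
Here $\Gamma$ is the connection of $\gamma$, and the trace of $C$ is the expansion of $N_0$. The flow of $\xi$ rescales $V$, so this trace has the form $-q_0(x)V$.

The cut $V=f(x)$ has tangent vectors $e_i'=e_i+f_ik$, and
\[
\nabla_{e_i'}e_j'=\Gamma_{ij}^le_l'+\big(C_{ij}+\nabla_i\nabla_jf+f_iY_j+f_jY_i\big)k .
\]
The expansion of its null normal is the trace of the bracket, namely $\Delta f+2Yf-q_0f$.

It remains to show that $q_0=q$. Consider the cut $v=0$, that is, $f=\rho_h$. Its null normal with $g(N,\xi)=-1$ is $-(R^2/\rho_h^2)\partial_r$, plus a combination of $\partial_v$ and $\partial_\varphi$ with coefficients depending only on $\theta$. These two Killing fields are orthogonal to $\partial_\theta$, so they do not contribute to the expansion. The field $\partial_r$ is also orthogonal to $\partial_\theta$. The area element of the spheres of constant $(v,r)$ is
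\[
\sin\theta\,\big((r^2+a^2)^2-Da^2\sin^2\theta\big)^{1/2}\,\dd\theta\,\dd\varphi,
\]
and its logarithmic $r$-derivative at $r=\alpha$ is $(2\alpha-\kappa a^2\sin^2\theta)/R^2$. The expansion is therefore $-\vartheta$. With the normalization $g(N,\partial_V)=-1$ it becomes $-\kappa\rho_h\vartheta$. Thus $\Delta\rho_h-q_0\rho_h=-\kappa\vartheta\rho_h$, and $q_0=q$.

\section*{Appendix B: Proof of the logarithmic law}

We prove Theorem~\ref{th:small}. Lengths are measured in units of $R$, and $C$ denotes constants depending only on $(M,a,Q)$. Put
\[
\sigma=4\pi\kappa\,\nu_+,\qquad m=\int\sigma=4\pi\kappa\M,\qquad h=4\pi\kappa H .
\]
We must show that the infimum of $m$ under the constraint $\sigma\le h$ is $(4\pi+o(1))/\ln h$.

Let $d$ be the distance on $\Sigma$, and $G$ the Green function of $-\Delta$, shifted by a constant so that $G\ge0$. We use its standard properties \cite[Ch.~4]{Aubin}:
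\begin{equation}\label{eq:green}
\begin{gathered}
w(x)=\bar w-\int G(x,y)\,\Delta w(y)\,\dd A_y,\\
\Big|G-\frac1{2\pi}\ln\frac1d\Big|\le C,\qquad|\nabla G|\le\frac Cd ,
\end{gathered}
\end{equation}
where $\bar w$ is the mean of $w$. We write $Gw$ and $\mathcal Kw$ for the integrals of $w$ against the kernels $G$ and $1/d$. For $w\geq0$, both $\bar w$ and $Gw$ are at most $C\mathcal Kw$. Since $Y$ is divergence-free, an integration by parts gives $|G(Yf)|\le C\mathcal K|f|$ for smooth $f$.

\emph{Lower bound.} Fix a cut $s=\mathrm{const}$ on which $\sigma\le h$. The functions $w_1=\frac12(w-w_s)$ and $w_2=\frac12(w+w_s)$ are positive by \eqref{eq:inverse}, and $w=w_1+w_2$. The last term of \eqref{eq:split} is nonnegative, so
\begin{equation}\label{eq:sub}
Lw_1+L_\epsilon w_2\le\sigma w .
\end{equation}
Rescale so that $\max w=w(x_0)=1$ on the cut. Integrating \eqref{eq:sub} against $\chi$ gives $\lambda\int\chi w\le\int\chi\sigma w$. Hence $0<\int w\le Cm$. Inequality \eqref{eq:sub} also gives
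\[
-\Delta w\le\sigma+Cw+2Y(w_1+\epsilon w_2),\qquad |w_1+\epsilon w_2|\le w .
\]
By \eqref{eq:green},
\[
1\le G\sigma(x_0)+C\,\mathcal Kw(x_0).
\]
Splitting the last integral at the distance $\sqrt m$ from $x_0$, we find
\[
\mathcal Kw(x_0)\le C\sqrt m+m^{-1/2}\int w\le C\sqrt m .
\]
For the first integral, put $\tau=\sqrt{m/h}$. Then
\[
\int\sigma\ln\frac1d\le m\ln\frac1\tau+h\int_{d<\tau}\ln\frac\tau d\le\frac m2\ln\frac hm+Cm .
\]
If $m\le1$, then $m+m\ln(1/m)\le C\sqrt m$, and these estimates give
\[
1\le\frac{m}{4\pi}\ln h+C\sqrt m .
\]
For large $h$, either $m>4\pi/\ln h$ or this inequality applies with $\sqrt m\le\sqrt{4\pi/\ln h}$. In both cases
\[
m\ge\frac{4\pi}{\ln h}\Big(1-\frac{C}{\sqrt{\ln h}}\Big).
\]

\emph{Upper bound.} Choose a disc of small radius $\delta$, and a smooth function $J$ supported in it with $0\le J\le C_0\delta^{-2}$ and $\int J=1$. Here $C_0$ is independent of $\delta$. Let $w=L^{-1}J>0$, and consider $\B_w$. By \eqref{eq:Bw}, $\sigma=J/w$, and $\nu$ vanishes outside the disc.

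Integrating $Lw=J$ against $\chi$ gives $\int w\le C$. Since $-\Delta w=J+2Yw-qw$, equation \eqref{eq:green} gives
\begin{equation}\label{eq:boot}
|w-GJ|\le C\,\mathcal Kw .
\end{equation}
The kernel $1/d$ is uniformly bounded in $L^{3/2}$ in each variable. By Young's inequality, $\mathcal K$ is bounded from $L^1$ to $L^{3/2}$, from $L^{3/2}$ to $L^3$, and from $L^3$ to $L^\infty$. Moreover $\|GJ\|_{L^3}\le C$. So \eqref{eq:boot} bounds $w$ first in $L^{3/2}$ and then in $L^3$, uniformly in $\delta$. It follows that $|w-GJ|\le C$.

Two points of the disc are at distance at most $2\delta$. On the disc we therefore have
\[
w\ge\frac1{2\pi}\ln\frac1\delta-C .
\]
For small $\delta$ this is at least $1$, so $\sigma\le C_0\delta^{-2}$. Taking $\delta=\sqrt{C_0/h}$, we obtain $\sigma\le h$ and
\[
m=\int\frac Jw\le\frac{4\pi}{\ln h-C}.
\]
The two bounds together prove \eqref{eq:log}.

\end{document}
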